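\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Generalized dimensions of Feigenbaum's attractor at large degree: a phase transition and its scaling function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized dimensions $D_q$ of the period-doubling attractor are determined asymptotically, for all real $q$, as the degree $d$ of the extremum tends to infinity. They converge for $q\ge0$ and grow linearly in $d$ for $q<0$. The two regimes meet in a first-order phase transition at $q$ of order $-1/d$, and the approach to it is governed by an explicit ratio of Gamma functions. The derivation is rigorous. It starts from the renormalization-group eigenvalue problem of Kuznetsov and Osbaldestin, whose exactness is verified for every real $d>1$.
\end{abstract}

A single number seldom suffices to describe the scaling of an invariant measure. The multifractal formalism \cite{1} uses instead a family of generalized dimensions $D_q$, or the singularity spectrum obtained from them by a Legendre transformation. The function $\tau(q)=(q-1)D_q$ plays the part of a free energy, and points at which it fails to be analytic are called phase transitions.

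For the attractor at the accumulation point of period doublings \cite{2} these quantities are universal, but they depend on the degree $d$ of the extremum. The thermodynamic description of this attractor goes back to Vul, Sinai and Khanin \cite{3}, and accurate values for $d=2$ were found in Ref.~\cite{4}. Kuznetsov and Osbaldestin \cite{5} expressed $\tau(q)$ through the leading eigenvalue of a functional equation. They conjectured that this relation is exact, and solved the equation numerically for $d=2,4,6,8$. Rigorous computer bounds on the Hausdorff dimension $D_0$ have since been given for $d=2,3,4$ \cite{6}, and Pollicott \cite{7} has obtained some fifty digits for $d=2$.

These computations treat one degree at a time. In a suitable coordinate the renormalization fixed points have a limit as $d\to\infty$, which was studied in Ref.~\cite{8} and established in general by Levin and \'Swi\c{a}tek \cite{9}. The work closest to ours is that of Levin and Przytycki \cite{10}, who proved that $D_0$ converges, along even degrees, to a number $h\in(2/3,1)$. We know of no corresponding theorem for $q\neq0$.

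In this note we find the large-degree behavior of the whole family $D_q$. For $q\ge0$ there is a limiting spectrum, with a power singularity at $q=0$. For $q<0$ the dimensions are given, together with their leading correction, by two local characteristics of the universal function. In the window $q=O(1/d)$ the free energy develops a corner, and we obtain its finite-degree scaling function in closed form.

Several ingredients are borrowed. The exactness of the equation of Ref.~\cite{5} follows from the classical presentation of the attractor by two contractions \cite{3,11}, and we claim no new idea there. The infinite system of contractions used below comes from Refs.~\cite{9,10}. In Ref.~\cite{10} its decay at $d=\infty$ is found, and its uniform summability is deduced from estimates of McMullen \cite{12}. Power singularities caused by a neutral fixed point, and spectra that exist only for $q\ge0$, are familiar from other models \cite{13}. Nearly neutral fixed points also govern the variation of the dimension of Julia sets \cite{14}. What we add is a sharp estimate of the contractions that is uniform in the degree, and the asymptotic solution of the eigenvalue problem to which it leads.

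Let $g(x)=E(|x|^d)$, with $g(0)=1$, satisfy $g(x)=\alpha g(g(x/\alpha))$ on $[-1,1]$, where $\alpha<-1$. We write
\[
\lambda=1/|\alpha|,\qquad \epsilon=\ln|\alpha|,\qquad \kappa=|\alpha|^d .
\]
We call a nonconstant real function $F$ on an open interval $J$ a \textit{Pick function} if it extends holomorphically to $(\mathbb C\setminus\mathbb R)\cup J$ and sends the upper half-plane into either the upper or the lower one. The integral representation of such functions shows that on $J$
\begin{equation}\label{pick}
F'\ne0,\qquad |F'|\ \text{is convex},\qquad |F''(x)/F'(x)|\le 2/\mathrm{dist}(x,\partial J).
\end{equation}
By Epstein's theorem \cite{15}, for every real $d>1$ there is a solution $g$ such that $E$ is a decreasing analytic diffeomorphism of $[0,1]$ onto $[-\lambda,1]$, and $U=E^{-1}$ is a univalent Pick function on $(-1/\lambda,1/\lambda^2)$. We fix any such solution for each $d$, and denote the positive zero of $g$ by $x_*$.

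With $x_i=g^i(0)$, consider the partition sums
\[
S_k(\tau)=\sum_{i=1}^{2^k}|x_i-x_{i+2^k}|^{-\tau}.
\]
By definition, $\tau(q)$ is the value for which $2^{-qk}S_k(\tau)$ neither grows nor decays exponentially. Then $D_q=\tau(q)/(q-1)$ and $D_1=\tau'(1)$. The eigenvalue problem of Ref.~\cite{5} is
\begin{equation}\label{KO}
\nu\,\Psi(x)=|\alpha|^\tau\left[|g'(g(x/\alpha))|^\tau\,\Psi(x/\alpha)+\Psi(g(x/\alpha))\right].
\end{equation}
Our results are simplest in the variables
\begin{equation}\label{vars}
t=-\tau(q)=(1-q)D_q,\qquad p=q\ln2,\qquad s=-p/\epsilon .
\end{equation}
For $2/3<t<1$ and $s<t$ define
\begin{equation}\label{Phi}
\begin{split}
\Phi_t(s)&=\int_0^1 (v^{-s/2}-1)\,v^{t/2-1}(1-v)^{-3t/2}\,dv\\
&=\Gamma\Big(1-\frac{3t}2\Big)\left[\frac{\Gamma((t-s)/2)}{\Gamma(1-t-s/2)}-\frac{\Gamma(t/2)}{\Gamma(1-t)}\right].
\end{split}
\end{equation}
The second form is Euler's Beta integral, continued analytically in the exponent of $1-v$. Below, $\sim$ means that the ratio of the two sides tends to 1, and $\asymp$ that it stays between positive constants.

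\medskip
\noindent\textbf{Theorem.} {\itshape
{\upshape(A)} For every $d>1$ and real $\tau$, Eq.~\eqref{KO} has a positive continuous even solution for exactly one $\nu=\nu(\tau)$, and $S_k(\tau)/\nu(\tau)^k$ has a finite positive limit. Hence $\nu(\tau(q))=2^q$. The function $\tau(q)$ is analytic, increasing and concave, and $t>s$ for all $q$.

There are constants $h\in(2/3,1)$ and $C_0>0$ such that, with $\beta=3h/2-1$, the following holds as $d\to\infty$ through real values.

{\upshape(B)} $D_q$ converges locally uniformly in $q\ge0$, and $D_0\to h$. The limit $\tau_\infty(q)$ of $\tau(q)$ is analytic for $q>0$, and
\begin{equation}\label{sing}
\tau_\infty(q)+h\sim C_0\,|\Gamma(-\beta)|\,(q\ln2)^\beta\qquad(q\downarrow0).
\end{equation}

{\upshape(C)} $t-\max(h,s)\to0$ uniformly in $q\le0$. For each $\delta>0$, uniformly in $s\ge h+\delta$,
\begin{equation}\label{frozen}
t-s\asymp \epsilon^{-1}|g'(x_*)|^{-s},\qquad\text{where}\quad |g'(x_*)|\asymp d^{3/2}.
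\end{equation}
If also $s\to\infty$, the first relation holds with $\sim$ in place of $\asymp$.

{\upshape(D)} If $q\to0$ through nonzero values, in any way such that $\limsup s\le h$, then $t\to h$ and
\begin{equation}\label{master}
t-D_0\sim C_0\,(2\epsilon)^{3t/2-1}\,\Phi_t(s).
\end{equation}
}

We shall use the Ruelle--Perron--Frobenius theorem \cite{16} in the following form. Let $V_n$ be finitely or countably many self-maps of a compact metric space, with Lipschitz constants at most $\theta<1$. Let $\omega_n$ be positive weights with $\sum\sup\omega_n<\infty$ and $\mathrm{Lip}(\ln\omega_n)\le L$. Then the operator $MF=\sum\omega_n\,F\circ V_n$ has an eigenvalue $r>0$, which is simple and isolated on Lipschitz functions. Its eigenfunction $\varphi$ is positive, with $\mathrm{Lip}(\ln\varphi)\le L/(1-\theta)$. There is a probability measure $m$ with $m(MF)=r\,m(F)$, and $r^{-k}M^kF\to\varphi\,m(F)/m(\varphi)$ uniformly for every continuous $F$. Integration against $m$ shows that for every positive continuous $F$
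\begin{equation}\label{minmax}
\min (MF/F)\le r\le\max (MF/F).
\end{equation}

To prove (A) we need two elementary bounds. Since $g(g(\lambda x))=-\lambda g(x)<1$, the function $g$ is positive on $[0,\lambda]$. If it had a fixed point $\lambda x$ with $0<x\le1$, then $g(x)=-x$. As $g\ge-\lambda$, this would force $x\le\lambda$, contradicting positivity. Therefore $g(\lambda)>\lambda$.

Next, the inverse $u=U^{1/d}$ of $g|_{[0,1]}$ is a Pick function on $(-1/\lambda,1)$. Differentiation of the fixed-point equation gives $|g'(x)|=|g'(g(\lambda x))\,g'(\lambda x)|$. Taking $x\to0$ and $x=1$, we find
\[
|u'(-\lambda)|=\lambda^{d-1}=|u'(\lambda^2)|\,|u'(g(\lambda))|.
\]
Put $\theta=\lambda^{(d-1)/2}$. If $|u'(\lambda^2)|$ exceeded $\theta$, then $|u'|$ would be less than $\theta$ at $-\lambda$ and at $g(\lambda)$. These points lie on either side of $\lambda^2$, so convexity excludes this. By convexity again,
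\begin{equation}\label{contr}
|u'|\le\theta<1\quad\text{on }[-\lambda,\lambda^2].
\end{equation}

Now pass to the variable $y=|x|^d\in[0,1]$, and set $H=|E|^d$, $A(y)=y/\kappa$ and $G=H\circ A$. The fixed-point equation yields
\begin{equation}\label{conj}
E\circ G=-\lambda E,\qquad E\circ A=u(-\lambda E),\qquad H\circ G=A\circ H .
\end{equation}
Thus $A$ and $G$ are analytic diffeomorphisms of $[0,1]$ into itself, and both contract the distance $|E(y)-E(y')|$ by a factor at most $\lambda$. The point $c=U(0)$ is fixed by $G$, with $G'(c)=-\lambda$. Differentiating the first two relations in \eqref{conj}, we see that the substitution $\psi(y)=|E'(y)|^{-\tau}\Psi(y^{1/d})$ turns \eqref{KO} into
\begin{equation}\label{eig}
\nu\,\psi=\kappa^{\tau}\,\psi\circ A+|G'|^{-\tau}\,\psi\circ G .
\end{equation}
Existence and uniqueness of $\nu(\tau)$ follow from the theorem just quoted.

The points $y_i=H^i(0)$ satisfy $x_{i+1}=E(y_i)$, $y_{2i}=A(y_i)$ and $y_{2i+1}=G(y_i)$. Hence, without any approximation,
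\[
S_k(\tau)=\sum_V|E(V(1))-E(V(0))|^{-\tau},
\]
where $V$ runs over all compositions of $k$ maps $A$ and $G$. Let $V[y,y']=(V(y)-V(y'))/(y-y')$ denote the divided difference, and consider on $[0,1]^2$ the operator
\[
F(y,y')\mapsto\sum_{V=A,G}|V[y,y']|^{-\tau}F(V(y),V(y')).
\]
Divided differences obey the chain rule. So $S_k(\tau)$ is the value at $(0,1)$ of the $k$-th iterate of this operator applied to $|E[y,y']|^{-\tau}$, and $S_k/r^k$ has a positive limit. On the diagonal the positive eigenfunction solves \eqref{eig}, whence $r=\nu(\tau)$.

The function $\ln\nu=\lim k^{-1}\ln S_k$ is analytic and convex. Its slope is at least $\epsilon$, because the lengths in $S_k$ are at most $2\lambda^k$. This gives the stated properties of $\tau(q)$. Finally, \eqref{eig} at $y=c$ gives $2^q>\lambda^t$, that is, $t>s$. This proves (A).

For the limit of large degree we use the following results of Ref.~\cite{9} (Theorems 1 and 2, and Section 2.2). As $d\to\infty$ through real values, $\kappa\to\kappa_\infty\in(1,\infty)$, so that $\epsilon\asymp1/d$ and $\theta\to\kappa_\infty^{-1/2}$. The maps $H$ converge uniformly to a map $H_\infty$, which vanishes at a single point $c_\infty=\lim c\in(0,1)$ and is strictly monotone on each side of it. The maps $G$ converge uniformly in a complex neighborhood of $[0,1]$. Their limit $G_\infty$ is a diffeomorphism of $[0,1]$ into itself, and
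\begin{equation}\label{parab}
G_\infty^2(y)=y-b\,(y-c_\infty)^3+O((y-c_\infty)^4),\qquad b>0 .
\end{equation}
From now on $d$ is large. We also allow $d=\infty$, with $\epsilon=0$, and all constants are independent of $d$.

Since $G$ ceases to be a strict contraction in the limit, we sum over its iterates. Fix $z_0\in(\kappa_\infty^{-2},\kappa_\infty^{-1})$, let $K=[z_0,1]$, and define
\begin{equation}\label{Tn}
T_n(z)=U\big((-\lambda)^nz^{1/d}\big),\qquad n\ge0 .
\end{equation}
Then $T_0$ inverts the decreasing branch of $H$, $T_n=G^n\circ T_0$, and $A=T_0\circ G$. For $n\ge1$ and $z\in K$, the argument of $U$ lies in $[-\lambda,\lambda^2]$, where $\lambda<u\le1$. So by \eqref{contr}
\begin{equation}\label{logcontr}
T_n(K)\subset[1/\kappa,1]\subset K,\qquad z\,|T_n'(z)|/T_n(z)\le\theta .
\end{equation}
In other words, these maps contract the metric $|dz|/z$. Each $T_n$ is a Pick function on $(0,\kappa)$, so the functions $\ln|T_n'|$ are uniformly Lipschitz on $K$. The maps $T_0$ converge uniformly on $K$, because the maps $H$ converge. The Lipschitz bound upgrades this to convergence in $C^1(K)$, with a nonvanishing limiting derivative. The same is then true for each $T_n$, which defines these maps at $d=\infty$.

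The key estimate concerns the amplitudes $\rho_n$ defined by
\begin{equation}\label{key}
|T_n'(z)|=\rho_n(z)\,e^{-\epsilon n}N(n)^{-3/2},\qquad N(x)=\frac{1-e^{-2\epsilon x}}{2\epsilon}\asymp\min(x,1/\epsilon),
\end{equation}
where $N(x)=x$ if $\epsilon=0$. We claim that $\rho_n\asymp1$ for all $n\ge1$, and that uniformly on $K$
\begin{equation}\label{keylim}
\rho_n(z)\to\rho(z)=\frac1{2z\sqrt b\,\ln\kappa_\infty},\qquad T_n(z)\to c_\infty
\end{equation}
as $n$ and $d$ tend to infinity independently.

To see this, let $d$ be finite and put $\xi_n=G^n(0)=U((-\lambda)^n)$. For $z\in K$, the argument in \eqref{Tn} lies between $(-\lambda)^n$ and $(-\lambda)^{n+2}$. By \eqref{pick}, $\ln|U'|$ varies on that segment by at most $4\epsilon\lambda^n/(1-\lambda^n)\le4/n$. The mean value theorem therefore gives
\begin{equation}\label{mvt}
|T_n'(z)|=\frac{z^{1/d-1}}{d(1-\lambda^2)}\,|\xi_{n+2}-\xi_n|\,e^{O(1/n)},
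\end{equation}
and $d(1-\lambda^2)\to2\ln\kappa_\infty$. Near $c$ use the coordinate
\[
\zeta=(y-c)-\frac{G''(c)}{2(\lambda+\lambda^2)}\,(y-c)^2 .
\]
It brings $G$ to the form $\zeta\mapsto-\lambda\zeta\,(1-\frac12b_d\zeta^2+O(\zeta^3))$, where $b_d\to b$ by \eqref{parab}. If $\zeta_n$ is the coordinate of $\xi_n$, then $w_n=\zeta_n^{-2}$ obeys
\begin{equation}\label{rec}
w_{n+1}=\lambda^{-2}\big(w_n+b_d+O(|\zeta_n|)\big).
\end{equation}
Fix a neighborhood of $\zeta=0$ in which $b_d+O(|\zeta|)\ge b/2$. The limiting orbit tends to $c_\infty$ without reaching it, since $H_\infty(G_\infty^n(0))=\kappa_\infty^{-n}$. Hence there is a fixed $n_0$ such that, for all large $d$, the point $\zeta_{n_0}$ lies in this neighborhood and $w_{n_0}$ is bounded. From then on $w_n$ grows by at least $b/2$ per step, so $\zeta_n=O(n^{-1/2})$. This proves the second limit in \eqref{keylim}. Summation of \eqref{rec} gives
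\[
\lambda^{2n}w_n=b_d\sum_{j=0}^{n-1}\lambda^{2j}+O\Big(\sum_{j=1}^n\lambda^{2j}j^{-1/2}\Big).
\]
The error is $O(N(n)^{1/2})$, so $w_n\sim b\,e^{2\epsilon n}N(n)$, and consequently $2\epsilon w_n+b\sim b\,e^{2\epsilon n}$. Applying the normal form twice, we obtain
\[
|\xi_{n+2}-\xi_n|\sim|\zeta_n|\,(2\epsilon+b\zeta_n^2)=w_n^{-3/2}(2\epsilon w_n+b)\sim b^{-1/2}e^{-\epsilon n}N(n)^{-3/2}.
\]
Together with \eqref{mvt} this proves \eqref{keylim}. For the finitely many remaining $n$, the bound $\rho_n\asymp1$ follows from the $C^1$ convergence of $T_n$. The case $d=\infty$ follows on letting $d\to\infty$ first. In particular, $|T_n'|\le Cn^{-3/2}$ for all large $d$.

We can now rewrite the eigenvalue problem in terms of the operators
\[
M_{\sigma,p}F=\sum_{n\ge1}e^{-pn}\,|T_n'|^\sigma\,F\circ T_n
\]
on $C(K)$. They are defined when $p+\epsilon\sigma>0$, and also when $p=0$ and $\sigma>2/3$. Denote the leading eigenvalue by $r_d(\sigma,p)$, and normalize eigenfunctions by $\varphi(1)=1$. Taking $F=z^{-\delta}\varphi$ in \eqref{minmax} and using \eqref{logcontr}, we get
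\begin{equation}\label{mono}
r_d(\sigma+\delta,p)\le\theta^\delta\,r_d(\sigma,p),\qquad\delta>0 .
\end{equation}
Let $\psi>0$ solve \eqref{eig} with $\tau=-t$ and $\nu=e^p$, and put $\psi_n=|T_n'|^t\,\psi\circ T_n$. Since $A\circ T_n=T_0\circ T_{n+1}$, that equation gives
\[
e^p\psi_n=|T_{n+1}'|^t\,\psi_0\circ T_{n+1}+\psi_{n+1}.
\]
Moreover $e^{-pn}\psi_n\to0$ by \eqref{key}, because $p+\epsilon t=\epsilon(t-s)>0$. Summing over $n$ we find $M_{t,p}\psi_0=\psi_0$. Thus $t=-\tau(q)$ is the unique root of
\begin{equation}\label{root}
r_d(t,p)=1 .
\end{equation}

We shall repeatedly use a continuity property. Suppose that $d\to\infty$ (or $d=\infty$), that $\sigma$ is bounded, and that for each continuous $F$ the functions $M_{\sigma,p}F$ converge uniformly to the image of $F$ under an operator of this family with $d=\infty$. Then $r$, $\varphi$ and $m$ converge to their counterparts, $\varphi$ uniformly and $m$ weakly. For $r$, apply \eqref{minmax} to the limiting eigenfunction. The functions $\varphi$ and the measures $m$ form precompact families, and their limit points solve the limiting eigenvalue equations, whose normalized solutions are unique.

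Consider now (B). For $p>0$, the function $r_\infty(\sigma,p)$ is analytic, and by \eqref{mono} it equals 1 at a unique $\sigma=t_\infty(p)$, which depends analytically on $p$. For $p=0$, Eqs.~\eqref{minmax} and \eqref{key} show that $r_\infty(\sigma,0)\to\infty$ as $\sigma\downarrow2/3$. On the other hand, the intervals $T_n(K)$ are disjoint: they lie alternately on the two sides of $c$, while $H(T_n(z))=\kappa^{-n}z$ and $z_0>\kappa^{-2}$. They all miss $[z_0,1/\kappa)$. Integrating $M_{1,0}\varphi=r\varphi$ over $K$, we get $r_\infty(1,0)<1$. So there is a unique $h=t_\infty(0)\in(2/3,1)$ with $r_\infty(h,0)=1$.

Let $d\to\infty$ and $p\to p_0$, with $p\ge0$, and fix $\sigma$ near $t_\infty(p_0)$. By \eqref{key}, the $n$-th weight in $M_{\sigma,p}$ is at most $Ce^{-p_0n/2}$ if $p_0>0$, and at most $Cn^{-3\sigma/2}$ if $p_0=0$. Dominated convergence gives $r_d(\sigma,p)\to r_\infty(\sigma,p_0)$, and then \eqref{mono} and \eqref{root} give $t\to t_\infty(p_0)$. Hence $\tau(q)$ converges locally uniformly on $[0,\infty)$ to $\tau_\infty(q)=-t_\infty(q\ln2)$. By concavity the derivatives converge locally uniformly on $(0,\infty)$, which takes care of $D_q$ near $q=1$. This proves (B), except for \eqref{sing}, which we obtain together with (D).

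For (C), introduce
\[
\gamma_n(z)=\big|u'\big((-\lambda)^nz^{1/d}\big)\big|=e^{\epsilon n}\,|T_n'(z)|\,\big(z/T_n(z)\big)^{1-1/d},
\]
where the last expression also makes sense at $d=\infty$. By \eqref{key}, $\gamma_n\asymp N(n)^{-3/2}$. For finite $d$ these functions tend, as $n\to\infty$, to $\gamma=|u'(0)|=1/|g'(x_*)|$. Therefore $\gamma\asymp\epsilon^{3/2}$, which is the second relation in \eqref{frozen}. Put $\eta=\epsilon(t-s)>0$. Multiplication by a power of $z$ conjugates $M_{t,p}$ to
\[
\widetilde MF=\sum_{n\ge1}e^{-\eta n}\,\gamma_n^t\,F\circ T_n ,
\]
so this operator has leading eigenvalue 1. We use this to estimate $Q=\gamma^t/(e^\eta-1)$.

Note first that $\sum_n|\gamma_n-\gamma|\le C$. Indeed, the terms with $n\le1/\epsilon$ are $O(n^{-3/2})$, and the others are $O(\gamma\lambda^n)$ by \eqref{pick} applied to $u$. For $t\ge1$, the bound \eqref{contr} gives $|\gamma_n^t-\gamma^t|\le t\theta^{t-1}|\gamma_n-\gamma|$. Thus $\widetilde M1=Q+O(t\theta^t)$, and by \eqref{minmax}
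\begin{equation}\label{Q}
Q=1+O(t\theta^t).
\end{equation}
This controls large $t$. For bounded $t$, take any sequence with $d\to\infty$ and $t\to t_0>h$. Let $F$ be the positive eigenfunction of the limiting operator with weights $\gamma_n^{t_0}$. Its eigenvalue is $r_\infty(t_0,0)<1$. Use dominated convergence for $n\le1/\epsilon$, and $\gamma_n\asymp\gamma$ for $n>1/\epsilon$. Since also $\gamma_n\ge\gamma/C$ for all $n$, we obtain
\[
\widetilde MF\le\big(r_\infty(t_0,0)+o(1)+CQ\big)F,\qquad \widetilde M1\ge Q/C .
\]
By \eqref{minmax}, $Q\asymp1$ along the sequence. With \eqref{Q}, this shows that $Q\asymp1$ uniformly for $t\ge h+\delta$ and large $d$.

If $s\ge h+\delta$, it follows that $\eta\to0$ and
\[
t-s\sim\epsilon^{-1}\gamma^t/Q=O(\epsilon^\beta).
\]
Hence $\gamma^t\sim\gamma^s$, which proves \eqref{frozen}. Its refinement for $s\to\infty$ follows from \eqref{Q}. For $0\le s\le h+\delta$, monotonicity in $s$ gives $D_0\le t\le h+\delta+o(1)$. Since $\delta$ is arbitrary and $D_0\to h$, the proof of (C) is complete.

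We turn to (D). Take a sequence as in its statement, or else a sequence with $d=\infty$ and $q\downarrow0$; in the latter case $D_0=h$. By what has been proved, $t\to h$. Let $\varphi_d$ be the eigenfunction of $M_{D_0,0}$, and let $m$ be the eigenmeasure of $M_{t,p}$. Both eigenvalues equal 1, so we have the exact identity
\begin{equation}\label{ident}
m\big[(M_{D_0,0}-M_{t,0})\varphi_d\big]=m\big[(M_{t,p}-M_{t,0})\varphi_d\big].
\end{equation}
Let $\varphi_\infty$ and $m_\infty$ belong to $M_{h,0}$ at $d=\infty$. By the continuity property, $\varphi_d\to\varphi_\infty$. Because $|T_n'|\le Cn^{-3/2}$ and $h>2/3$, the mean value theorem and dominated convergence show that the left side of \eqref{ident} equals
\[
(t-D_0)\big(m(Y)+o(1)\big),\qquad Y=-\sum_{n\ge1}|T_n'|^h\,\ln|T_n'|\;\varphi_\infty\circ T_n ,
\]
where $Y$ is evaluated at $d=\infty$. By \eqref{key}, the right side equals $\sum_nB_nW(n)$, where
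\[
W(x)=(e^{-px}-1)\,e^{-\epsilon tx}N(x)^{-3t/2},\qquad B_n=m\big(\rho_n^t\,\varphi_d\circ T_n\big)\asymp1 .
\]
The left side tends to zero, and $W$ has constant sign. Therefore $\sum|W(n)|\to0$, and so $\|M_{t,p}-M_{t,0}\|\to0$ on $C(K)$. The continuity property now applies to $M_{t,p}$ and gives $m\to m_\infty$. Consequently
\[
m(Y)\to m_\infty(Y)=-m_\infty(\varphi_\infty)\,\partial_\sigma r_\infty(h,0),
\]
which is positive by \eqref{mono}. Also, by \eqref{keylim}, $B_n\to B=\varphi_\infty(c_\infty)\,m_\infty(\rho^h)$ when $n$ and the index of the sequence both tend to infinity.

It remains to replace the sum by the integral $I=\int_0^\infty W(x)\,dx$. Put $R=1/(|p|+\epsilon)$, which tends to infinity. For $x\le R$ we have $|W(x)|\asymp|p|\,x^{1-3t/2}$, so $|I|\ge C^{-1}|p|\,R^{2-3t/2}$. Any fixed initial part of the sum or of the integral is $O(|p|)$, and hence is $o(|I|)$. For the rest, the bound $|W'/W|\le C(1/x+1/R)$ shows that $W(x)/W(n)$ is uniformly close to 1 on $[n,n+1]$ when $n$ and $R$ are large. Thus $\sum B_nW(n)\sim BI$, and \eqref{ident} becomes
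\begin{equation}\label{C0}
t-D_0\sim C_0I,\qquad C_0=\frac{\varphi_\infty(c_\infty)\,m_\infty(\rho^h)}{m_\infty(Y)} .
\end{equation}
For finite $d$, the substitution $v=e^{-2\epsilon x}$ gives $I=(2\epsilon)^{3t/2-1}\Phi_t(s)$, which is \eqref{master}. For $d=\infty$ we have $I=\Gamma(1-3t/2)\,p^{3t/2-1}$. Then $t-h=O(p^{\beta/2})$, so $t$ may be replaced by $h$ in this expression, and \eqref{sing} follows. The theorem is proved.

Let us describe what it says about the spectrum; the regimes are collected in Table~1. For fixed $s$, the quantity $t$ converges to $\max(h,s)$. So, although $\tau(q)$ is analytic for each finite degree, it acquires in the limit a corner, that is, a first-order transition. The corner lies at
\[
q\sim-\frac{h\log_2\kappa_\infty}{d}.
\]
If $s$ stays in a compact subset of $(-\infty,h)$, then \eqref{master} gives $t-D_0=O(\epsilon^{\beta/2})$. We may therefore replace $t$ by $D_0$ in the exponent. Since $\Phi_t(s)/s$ extends to a positive continuous function, we get, uniformly for nonzero $s$ in that set,
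\begin{equation}\label{cross}
t-D_0\sim C_0\,(2\epsilon)^{3D_0/2-1}\,\Phi_h(s).
\end{equation}
The shape of this correction depends on the universal function only through the number $h$.

At the corner $\Phi_t(s)\sim2/(t-s)$, and \eqref{master} becomes
\[
(t-D_0)(t-s)\sim2C_0\,(2\epsilon)^{3t/2-1}.
\]
Define $\Delta>0$ by $\Delta^2=2C_0(2\epsilon)^{3D_0/2-1}$, and let $s=D_0+X\Delta$ with $X$ fixed. The two factors on the left are positive and differ by $X\Delta$. Their product is $O(\Delta^2)$, because $t>D_0$. Hence $t-D_0=O(\Delta)$, the right side is asymptotic to $\Delta^2$, and
\begin{equation}\label{hyp}
\frac{t-D_0}{\Delta}\to\frac{X+\sqrt{X^2+4}}2 .
\end{equation}
The corner is thus rounded into a hyperbola of width $\Delta=d^{-\beta/2+o(1)}$ in the variable $s$.

For fixed $q<0$, part (C) reads
\begin{equation}\label{neg}
D_q=\frac{q}{q-1}\,\frac{\ln2}{\ln|\alpha|}+\frac{1+o(1)}{(1-q)\ln|\alpha|}\;|g'(x_*)|^{\,q\ln2/\ln|\alpha|}.
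\end{equation}
The first term grows linearly in $d$, while the logarithm of the second is of order $-d\ln d$. This accounts for a regularity in the published data. For $d=8$ and $q=-1,\dots,-5$, the entries in Table~1 of Ref.~\cite{5}, multiplied by $(q-1)/q$, are $2.292237$, $2.265120$, $2.264997$, $2.264996$ and $2.264996$.

Finally, consider the singularity spectrum $f(a)=\inf_q[qa-\tau(q)]$, where we write $a$ for the singularity strength to distinguish it from Feigenbaum's constant. By (C), its right endpoint is $a_{\max}=\ln2/\epsilon$, and $f(\mu a_{\max})=\inf_s(t-\mu s)$. The convex functions $t-\mu s$ converge pointwise to $\max(h,s)-\mu s$. For $0<\mu<1$ this limit has a unique minimum, at $s=h$. Hence
\[
f(\mu a_{\max})\to h\,(1-\mu),\qquad 0<\mu<1 ,
\]
so the descending branch of the spectrum becomes a straight line. Dividing \eqref{cross} by $s$ and letting $s\to0$, we find that the maximum of $f$ lies at
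\[
a=\tau'(0)\sim2C_0\ln2\;\Phi_h'(0)\,(2\epsilon)^{3D_0/2-2}.
\]
It moves to infinity as $d^{\,2-3h/2+o(1)}$, more slowly than $a_{\max}$.

We have not computed $h$ or $C_0$, and our argument gives no rate for the convergence in (B). Both constants are determined by the limiting maps $T_n$, through $r_\infty(h,0)=1$ and \eqref{C0}. The fact that the same $C_0$ enters \eqref{sing}, \eqref{cross} and \eqref{hyp} offers a direct numerical test. Since the function $\Phi$ comes only from the cubic normal form at the nearly neutral fixed point, we expect it to appear also for other period-multiplying cascades with a negative rescaling factor.

\begin{table}[!ht]
\caption{Behavior of $t=(1-q)D_q$ as $d\to\infty$, with $\epsilon=\ln|\alpha|$ and $s=-q\ln2/\epsilon$}
\vspace{3mm}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Regime & Asymptotic law\\ \hline
$q>0$ fixed & $t\to-\tau_\infty(q)$\\ \hline
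$s<h$ fixed, $s\ne0$ & $t-D_0\sim C_0(2\epsilon)^{3D_0/2-1}\Phi_h(s)$\\ \hline
$s=D_0+X\Delta$, $X$ fixed & $t-D_0\sim\Delta\,(X+\sqrt{X^2+4})/2$\\ \hline
$s>h$ fixed & $t-s\asymp\epsilon^{3s/2-1}$\\ \hline
$q<0$ fixed & $t-s\sim\epsilon^{-1}|g'(x_*)|^{-s}$\\ \hline
\end{tabular}
\end{table}

\end{document}
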